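\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\gb}{\bar{g}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dfn}{\doteqdot}

\title[Curvature growth and time-analyticity]{Curvature growth and the time-analyticity of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschwar proved that a complete Ricci flow of bounded curvature is real-analytic in time, and asked whether the curvature bound is optimal. We extend his theorem to arbitrary curvature growth by means of a local estimate on the time-derivatives of the metric. Polynomial growth gives an explicit Gevrey class, and logarithmic growth gives a quasi-analytic class, and hence backwards uniqueness. We then show that, in dimensions $n\geq 4$, the curvature bound is optimal for analyticity: every unbounded rate of growth, however slow, admits a complete solution which, at some point, is nowhere analytic in time. Finally, every smooth solution is of Gevrey class $2$ in time, and for each $n\geq 2$ this is the best Gevrey class even among complete solutions.
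\end{abstract}
\maketitle

\section{Introduction.}

Let $M$ be a connected smooth manifold of dimension $n\geq 2$. This paper concerns the regularity in time of smooth solutions to the Ricci flow
\begin{equation}\label{eq:rf}
 \partial_t g=-2\Rc(g)
\end{equation}
on $M\times[0,\Omega]$.

In the spatial variables, every such solution is real-analytic for $t>0$ \cite{Bando}, \cite{KLocal}. In the time variable, Kotschwar \cite{KTime} proved analyticity on $(0,\Omega)$ for complete solutions of uniformly bounded curvature (see \cite{Shao} for another approach), and left open whether this bound is optimal. There is reason to hope for more. For the heat equation, Dong and Zhang \cite{DongZhang} obtained time-analyticity for solutions growing like $e^{Cd^2}$. Forward uniqueness for \eqref{eq:rf} holds for uniformly equivalent solutions with quadratically growing curvature \cite{KEnergy}, under scaling-invariant bounds \cite{Lee}, and for all complete solutions on surfaces \cite{TUnique}.

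Let $V:[0,\infty)\to[1,\infty)$ be nondecreasing. We say that a complete solution has \emph{curvature growth at most $V$} if, for some $o\in M$ and some constant $C_0$,
\[
 |\Rm|(x,t)\leq C_0V\big(d_{g(t)}(o,x)\big)\quad\mbox{on } M\times[0,\Omega].
\]
Our first result extends Kotschwar's theorem to all rates of growth.

\begin{theorem}\label{thm:growth}
Suppose $g(t)$ is a complete solution to \eqref{eq:rf} with curvature growth at most $V$. For each compact $\mc K\subset M\times(0,\Omega]$ there is a constant $C$ such that
\begin{equation}\label{eq:growth}
 \sup_{\mc K}|\partial_t^lg|\leq C^l\,l!\,\inf_{r\geq1}\Big(V(r)+\frac{l}{r^2}\Big)^l\quad\mbox{for all } l\geq1.
\end{equation}
\end{theorem}

For bounded $V$, this is analyticity. For $V(r)=(1+r)^q$, it places $g$ in the Gevrey class of order $(2q+2)/(q+2)$ in time. When $V$ grows slowly, the class is quasi-analytic, and the backwards uniqueness theorem of \cite{KBack} extends to solutions of unbounded curvature.

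\begin{corollary}\label{cor:uc}
Suppose $\int_1^\infty\frac{dr}{rV(r)}=\infty$, as is the case for $V(r)=\log(e+r)$. If two complete solutions with curvature growth at most $V$ agree at some $t_0\in(0,\Omega]$, then they agree on $M\times[0,\Omega]$.
\end{corollary}

The estimate \eqref{eq:growth} falls short of analyticity whenever $V$ is unbounded. Our main result shows that such a loss is unavoidable, and so answers the question in \cite{KTime} for $n\geq4$.

\begin{theorem}\label{thm:optimal}
Let $n\geq4$ and $\Omega>0$, and let $V$ be any unbounded nondecreasing function as above. On $M=\RR^2\times T^{n-2}$ there are a smooth complete solution $g(t)$, $t\in[0,\Omega]$, with curvature growth at most $V$, and a point $o\in M$, such that $t\mapsto g(o,t)$ is real-analytic at no $t\in(0,\Omega)$.

Thus, for $n\geq 4$, curvature growth at most $V$ implies time-analyticity if and only if $V$ is bounded.
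\end{theorem}

Theorem \ref{thm:growth} is a consequence of the following estimate, which does not require completeness.

\begin{theorem}\label{thm:local}
There is a constant $C=C(n)$ with the following property. Let $g(t)$ solve \eqref{eq:rf} on $M\times[t_0-\tau,t_0]$. Suppose that $B=B_{g(t_0)}(x_0,r)$ has compact closure and that $|\Rm|\leq1/\tau$ on $B\times[t_0-\tau,t_0]$. Then
\begin{equation}\label{eq:local}
 |\partial_t^lg|(x_0,t_0)\leq C^l\,l!\,\Big(\frac1\tau+\frac{l}{r^2}\Big)^l\quad\mbox{for all } l\geq1.
\end{equation}
\end{theorem}

In other words, the analytic bound on the $l$-th derivative needs a curvature bound only out to distance $\sqrt{l\tau}$. Letting $r\to\infty$ recovers the uniform bounds on $\partial_t^lg$ in \cite{KTime}.

\subsection{Solutions with no restriction on the curvature}
With $r$ fixed, \eqref{eq:local} shows that \emph{every} smooth solution is of Gevrey class $2$ in time for $t>0$. Completeness alone does not improve this exponent in any dimension.

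\begin{theorem}\label{thm:gevrey}
For each $n\geq2$ there are a smooth complete solution $g(t)$, $t\in[0,\infty)$, on $\RR^2\times T^{n-2}$ and a point $o$ such that $t\mapsto g(o,t)$ belongs to no Gevrey class of order $s<2$ on any interval.
\end{theorem}

This solution is a locally smooth limit of complete solutions of bounded curvature (Remark \ref{rem:limit}), so analyticity in time does not survive such limits. This should be compared with the conjecture of Buzano and Di Matteo \cite{BDM} that $\mathbb F$-limits of such solutions are analytic in space and time on their regular parts.

We do not know whether the arbitrarily slow growth in Theorem \ref{thm:optimal} can be achieved when $n=2$ or $3$. Nor do we know whether the Gevrey order $(2q+2)/(q+2)$ is optimal for $0<q<\infty$.

\subsection{Remarks on the proofs}
To prove Theorem \ref{thm:local}, we approximate the solution at each time scale by a complete solution of bounded curvature, and apply \cite{KTime} to the approximations. The completion uses a conformal device of Hochard \cite{Hochard}, and the error is controlled by the energy method of \cite{KEnergy}.

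The difficulty in Theorem \ref{thm:optimal} is that the regions of large curvature must lie so far from $o$ that their effect there is minute. We detect this effect with perturbations of very high frequency. We construct a warped product $\gamma(t)+e^{2u}d\theta^2$ over $\RR^2$ in which $\sup u(\cdot,t)$ is, in effect, a prescribed decreasing function $m(t)$ with jumps. A linearized solution of frequency $k$ in $\theta$ then has size
\[
 \exp\Big(-k^2\int_0^te^{-2m}\,dt'+o(k^2)\Big)
\]
at $o$, no matter how far away the supremum is approached. The exponent has corners, and this is incompatible with a radius of analyticity independent of $k$. A Baire category argument, in the spirit of the theorems of Hartogs and Bernstein on separate analyticity, transfers the conclusion to the nonlinear equation.

The use of widely separated thin cigars to create unbounded curvature is due to Giesen and Topping \cite{GTUnbounded}. The mechanism behind Theorem \ref{thm:gevrey}, a cusp that begins to contract after a delay, appears in Topping's work \cite{TCompact}.

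\section{Notation and conventions}

We write $|\cdot|$, $\nabla$, and $\Delta$ for the norm, connection, and Laplacian of the solution under discussion, and $\Rm$ for its $(3,1)$-curvature tensor. The letters $C$ and $c$ denote positive constants which may change from line to line. A function $f$ is of \emph{Gevrey class $s$} on an interval if $|f^{(l)}|\leq L^{l+1}(l!)^s$ there for some $L$ and all $l\geq0$.

We use Shi's existence theorem and derivative estimates \cite{Shi}, and the uniqueness of complete solutions of bounded curvature \cite{ChenZhu}. From \cite[Theorem 3]{KTime} we use the following: \emph{a complete solution with $|\Rm|\leq M_0$ on $M\times[0,\Omega]$ satisfies}
\begin{equation}\label{eq:kot}
 t^l|\partial_t^l\Rm|\leq K_0L_0^l\,l!\quad\mbox{for all } l\geq0,
\end{equation}
\emph{where $K_0$ and $L_0$ depend only on $n$, $M_0$, and $\Omega$.}

We also use the \emph{two-constants theorem} in the following form. Let $D'\Subset D$ be discs and $J\Subset D$ a nondegenerate segment. There is $\kappa\in(0,1)$ such that any holomorphic $f$ with $|f|\leq1$ on $D$ and $|f|\leq\epsilon\leq1$ on $J$ satisfies $|f|\leq\epsilon^\kappa$ on $D'$.

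\section{The local estimate}

Until Section \ref{ssec:growth}, constants depend only on $n$ unless otherwise indicated, and tensors at $x_0$ are measured with $g(x_0,t_0)$. The key to Theorem \ref{thm:local} is an approximation statement.

\begin{proposition}\label{prop:approx}
There are constants $c$, $C$, and $R_0\geq1$ such that the following holds under the hypotheses of Theorem \ref{thm:local}, provided $r^2\geq R_0^2\tau$. There is a holomorphic function $G$ on $\{|t-t_0|<c\tau\}\subset\CC$, with values in $S^2T^*_{x_0}M\otimes\CC$, such that $|G|\leq C$ and
\[
 |G(t)-g(x_0,t)|\leq Ce^{-cr^2/\tau}\quad\mbox{for } t\in(t_0-c\tau,t_0].
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:local}, assuming Proposition \ref{prop:approx}}
The hypotheses persist when $\tau$ is decreased. Replacing $\tau$ by $\min\{\tau,r^2/R_0^2\}$ only affects the constant in \eqref{eq:local}, so we may assume $r^2\geq R_0^2\tau$. Let $G_j$ be the function which the proposition supplies for $\tau_j\dfn2^{-j}\tau$.

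The difference $G_{j+1}-G_j$ is bounded by $C$ on the disc $|t-t_0|<c\tau_{j+1}$, and by $Ce^{-cr^2/\tau_j}$ on a radius of that disc. The two-constants theorem and Cauchy's estimates give, with a smaller $c$,
\[
 \big|G_{j+1}^{(l)}(t_0)-G_j^{(l)}(t_0)\big|\leq C^{l+1}l!\,\tau_j^{-l}e^{-cr^2/\tau_j}.
\]
Since $\xi^le^{-c\xi/2}\leq(Cl)^l$ for $\xi>0$, and $r^2/\tau_j\geq2^j$, the sum of the right-hand sides over $j\geq0$ is at most $C^{l+1}l!\,(l/r^2)^l$. Also $|G_0^{(l)}(t_0)|\leq C^{l+1}l!\,\tau^{-l}$.

It remains to check that $G_j^{(l)}(t_0)\to\partial_t^lg(x_0,t_0)$ for each fixed $l$. On $[t_0-c\tau_j/2,t_0]$, the function $f_j=G_j-g(x_0,\cdot)$ is $O(e^{-cr^2/\tau_j})$, and $f_j^{(l+1)}$ is $O(\tau_j^{-l-1})$. The claim follows from the interpolation inequality
\[
 \|f_j^{(l)}\|_\infty\leq C_l\big(\epsilon^{-l}\|f_j\|_\infty+\epsilon\|f_j^{(l+1)}\|_\infty\big)
\]
with $\epsilon=\tau_j^{l+2}$. \qed

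\subsection{Proof of Proposition \ref{prop:approx}}
We normalize so that $\tau=1$ and $t_0=0$. Write $B_s=B_{g(0)}(x_0,s)$ and $d=d_{g(0)}(x_0,\cdot)$. The metrics $g(t)$ are uniformly equivalent on $B_r$, and Shi's local estimates give $|\nabla^{(j)}\Rm|\leq C_j$ on $B_{r-1}\times[-1/2,0]$.

\emph{Step 1: A complete solution.} On $B_{r-2}$, use the metric $g(0)$ to define
\[
 \rho(x)\dfn\int_{T_xM}d(\exp_xv)\,\eta(|v|)\,dv,
\]
where $\eta(|v|)$ is a nonnegative bump function of unit mass, supported in a ball of small dimensional radius. Lifted by the exponential map at any point, $\rho$ is the integral of a $1$-Lipschitz function against a kernel of unit mass with bounded derivatives. Hence $|\rho-d|\leq1$ and $|\nabla^{(j)}\rho|\leq C_j$ for $j\geq1$. The latter bounds hold for every $g(t)$ with $t\in[-1/2,0]$.

Fix a smooth $F:(0,\infty)\to[0,\infty)$ with $F(s)=-\log s$ for $s\leq1/2$ and $F(s)=0$ for $s\geq1$. For $c_0\in(0,1/2)$, consider the metric
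\[
 e^{2F(r-4-\rho)}g(-c_0)
\]
on the component of $\{\rho<r-4\}$ containing $x_0$. It equals $g(-c_0)$ on $B_{r-6}$. It is complete, because $\log(r-4-\rho)$ is proper and has bounded gradient in this metric. By the formula for a conformal change, its curvature and each covariant derivative of its curvature are bounded independently of $r$ and $c_0$.

We may therefore fix $c_0=c_0(n)$ so that Shi's solution $\gt(t)$, starting from this metric at time $-c_0$, exists on $[-c_0,c_0]$ with $|\widetilde\Rm|+|\widetilde\nabla\widetilde\Rm|\leq C$. By \eqref{eq:kot}, $|\partial_t^l\gt|\leq C^ll!$ for $|t|\leq c_0/2$ and $l\geq1$. So $\gt(x_0,\cdot)$ extends to a holomorphic function $G$, bounded by $C$, on a disc $|t|<c$.

\emph{Step 2: Comparison.} On $B_{r-6}\times[-c_0,0]$, the tensors $h=g-\gt$, $A=\nabla-\widetilde\nabla$, and $S=\Rm-\widetilde\Rm$ are bounded by $C$ and vanish at $t=-c_0$. By the pointwise computations in \cite[Section 1.1]{KEnergy},
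\begin{gather*}
 |\partial_th|\leq C|S|,\qquad|\partial_tA|\leq C(|h|+|A|+|\nabla S|),\\
 |\partial_tS-\Delta S-\operatorname{div}U|\leq C(|h|+|A|+|S|),
\end{gather*}
for a tensor $U$ with $|U|\leq C(|h|+|A|)$. Let $\omega=\chi(r-8-\rho)e^{-\beta\rho}$, where $\beta\geq1$ and $\chi$ is a cutoff equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
 e\dfn|h|^2+|A|^2+|S|^2,\qquad E(t)\dfn\int e\,\omega^2\,d\mu_{g(t)}.
\]
We integrate by parts and absorb the terms containing $\nabla S$ into $-2\int|\nabla S|^2\omega^2$. This gives
\[
 E'\leq CE+C\int e\,|\nabla\omega|^2\,d\mu\leq C\beta^2E+C\exp(-2\beta(r-9))\vol(B_r).
\]
Hence $E\leq C\exp(C\beta^2-2\beta(r-9))\vol(B_r)$.

Now $\omega\geq\exp(-2\beta)$ on $B_1$, and $\vol(B_r)\leq\exp(Cr)\vol(B_1)$ by the Bishop--Gromov inequality. Taking $\beta$ to be a small multiple of $r$, and then $R_0$ large, we obtain
\[
 \int_{B_1}|h|^2\,d\mu\leq Ce^{-cr^2}\vol(B_1).
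\]
Finally, $|\nabla h|\leq C|A|\leq C$. So, if $|h|(x_0,t)=\epsilon$, then $|h|\geq\epsilon/2$ on $B_{c\epsilon}$, and $\vol(B_{c\epsilon})\geq c\epsilon^n\vol(B_1)$. Thus $\epsilon^{n+2}\leq Ce^{-cr^2}$, which proves the proposition. \qed

\subsection{Proofs of Theorem \ref{thm:growth} and Corollary \ref{cor:uc}}\label{ssec:growth}
Choose $t_*>0$ and $d_*\geq1$ so that $t_0\geq t_*$ and $d_{g(t)}(o,x)\leq d_*$ for all $(x,t_0)\in\mc K$ and $t\in[0,\Omega]$. Fix $(x,t_0)\in\mc K$ and $r\geq2d_*$, and set $\tau=\min\{t_*,1/(C_0V(r))\}$. Then $|\Rm|\leq1/\tau$ on $B_{g(t)}(x,r/2)$ for every $t$.

Consider a curve issuing from $x$ whose $g(t_0)$-length is less than $e^{-n}r/2$. As $t$ decreases from $t_0$ to $t_0-\tau$, its length can grow by at most the factor $e^{n-1}$ so long as it remains less than $r/2$. By continuity, it does remain less than $r/2$. Theorem \ref{thm:local} therefore applies on $B_{g(t_0)}(x,e^{-n}r/2)$, and gives
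\[
 |\partial_t^lg|(x,t_0)\leq C^ll!\,(V(r)+l/r^2)^l.
\]
The range $1\leq r\leq2d_*$ follows from the case $r=2d_*$ upon enlarging $C$. This proves Theorem \ref{thm:growth}.

For the corollary, take $r=\sqrt l$ in \eqref{eq:growth}. For fixed $x$ and $\epsilon\in(0,t_0)$, the difference $f(t)$ of the two metrics at $x$ satisfies $|f^{(l)}|\leq C^l(lV(\sqrt l))^l$ on $[\epsilon,\Omega]$. By \eqref{eq:rf}, the metric at time $t_0$ determines all of its time-derivatives there, so $f$ vanishes to infinite order at $t_0$. The hypothesis on $V$ gives $\sum_l(lV(\sqrt l))^{-1}=\infty$. Hence $f\equiv0$ by the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hormander}. \qed

\section{A warped product with prescribed maximal fiber length}

We now begin the proof of Theorem \ref{thm:optimal}. Let $N=\RR^2\times S^1$, with coordinates $(y,\theta)$, $\theta\in\RR/2\pi\mathbb Z$, and flat metric $g_E$. We consider \emph{warped products} $\gamma+e^{2u}d\theta^2$, where $\gamma$ is a metric and $u\geq0$ is a function on $\RR^2$.

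For a solution $g$ of this form, let $[g](y)$ be the largest Euclidean operator norm of $g^{-1}$ and of the spatial coordinate derivatives $\partial^\alpha g$, $|\alpha|\leq6$, on $\{y\}\times S^1\times[0,\Omega]$. Thus $[g_E]\equiv1$. The aim of this section is the following.

\begin{proposition}\label{prop:background}
Let $m:[0,\Omega]\to[1,2]$ be nonincreasing, and let $\Lambda:[0,\infty)\to[2,\infty)$ be nondecreasing and unbounded. There is a smooth warped product solution $\gb=\gamma+e^{2u}d\theta^2$ on $N\times[0,\Omega]$, invariant under $y\mapsto-y$, such that
\[
 [\gb](y)\leq\Lambda(|y|),\qquad0\leq u(y,t)\leq m(t).
\]
Moreover, there are points $p_j\in\RR^2$ with $u(p_j,t)\to m(t)$ for almost every $t$.
\end{proposition}

\subsection{Long-time existence}
Let $\mc G$ be the set of warped products which equal $g_E$ outside a compact set. The next lemma adapts a result of Lott and Sesum \cite{LottSesum} for closed bases.

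\begin{lemma}\label{lem:exist}
The solution starting from any metric in $\mc G$ exists for all time, with bounded curvature on compact time intervals. It remains a warped product, $\heat u=0$, and $\sup|\nabla u|$ is nonincreasing.
\end{lemma}

\begin{proof}
By uniqueness, the rotations and reflections of $S^1$ remain isometries, so the form of the metric is preserved. The $\theta\theta$-component of \eqref{eq:rf} reads $\heat u=0$, and Bochner's formula gives $\heat|\nabla u|^2\leq0$. By the maximum principle, $u$ stays nonnegative and bounded, and $\sup|\nabla u|$ does not increase.

Suppose the curvature blows up in finite time. Rescale parabolically about points $(y_i,t_i)$ at which $|\Rm|\to\infty$ and $|\Rm|$ is at least half its supremum over $N\times[0,t_i]$. The curvature tensor is determined by the Gauss curvature of $\gamma$ and by $\nabla^2u+du\otimes du$. In the rescaled solutions $|\nabla u|\to0$, so Shi's estimates imply that $u-u(y_i,t_i)\to0$ smoothly on compact sets.

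Perelman's no local collapsing theorem \cite[Theorem 26.2]{KleinerLott} and Hamilton's compactness theorem now show that the rescaled bases subconverge. The limit is a complete, nonflat, ancient Ricci flow on an orientable surface, which has bounded curvature and is noncollapsed at all scales. Such a solution is a shrinking round sphere \cite[Corollary 40.1]{KleinerLott}. But a compact surface cannot be a smooth pointed limit of metrics on $\RR^2$.
\end{proof}

\subsection{A single cigar}
The tip of a thin cigar consumes area at the rate $4\pi$. We use this to convert a spatial profile of $u$ into a profile in time.

\begin{lemma}\label{lem:cigar}
Let $\Phi\geq0$ be smooth, nonincreasing, and compactly supported on $[0,\infty)$, and let $\epsilon>0$. There is a metric in $\mc G$, invariant under the rotations and reflections of $\RR^2$, whose flow satisfies
\[
 u(y,t)\leq\Phi(t)+\epsilon,\qquad u(0,t)\geq\Phi(t)-\epsilon
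\]
for all $y\in\RR^2$ and $t\in[0,\Omega]$.
\end{lemma}

\begin{proof}
For a solution with this symmetry, write $\gamma(t)=ds^2+f^2d\alpha^2$, where $s$ is the $\gamma(t)$-distance from the origin. Let $a\dfn\frac12\int_0^sf\,ds'$. This is the area of the disc of radius $s$ divided by $4\pi$, and is a smooth function of $(y,t)$. At fixed $y$, equation \eqref{eq:rf} gives
\[
 \partial_tf=f_{ss}+f_su_s,\qquad\partial_t(ds)=\big(f_{ss}/f+u_{ss}+u_s^2\big)\,ds.
\]
On radial functions, $\Delta=\partial_s^2+(f_s/f+u_s)\partial_s$. Since $f_s=1$ at the origin, it follows that
\begin{equation}\label{eq:area}
 \heat a=-1+\frac12\int_0^sfu_s^2\,ds',\qquad|\nabla a|=\frac f2,\qquad\heat f^2=-4f_s^2.
\end{equation}

Let $0<\eta<e^{-2\Omega}$. Choose a smooth initial profile $f$ with $0\leq f_s\leq1$, with $f=s$ near $0$ and $f_s=1$ for large $s$, and with $f^2<\eta$ wherever $a\leq4/\eta$. Since $f_s\leq1$ implies $f^2\leq4a$, we have $f^2<\eta(1+a^2)$ everywhere. Take $u=\Phi(a)$ initially. For a suitable radial coordinate $|y|$, the resulting metric belongs to $\mc G$.

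By \eqref{eq:area}, the function $Z=f^2-\eta e^{2t}(1+a^2)$ satisfies
\[
 \heat Z\leq\eta e^{2t}\big(-2(1+a^2)+2a+f^2/2\big).
\]
The right-hand side is negative wherever $Z=0$. Also $Z<0$ initially, and $Z\to-\infty$ at spatial infinity uniformly on $[0,\Omega]$, because $f\leq C|y|$ and $a\geq c|y|^2$. Hence $Z<0$ on $[0,\Omega]$.

From here on, constants depend only on $\Phi$ and $\Omega$. On the support of $\Phi'(a+t)$ we have $a\leq C$, and therefore $f^2\leq C\eta$. In particular $|\nabla u|^2\leq C\eta$ initially, and so at all times by Lemma \ref{lem:exist}. Thus
\[
 \big|\heat\Phi(a+t)\big|=\Big|\frac{\Phi'}2\int_0^sfu_s^2\,ds'-\frac{\Phi''}4f^2\Big|\leq C\eta.
\]
The maximum principle gives $|u-\Phi(a+t)|\leq C\eta$. Since $a\geq0$, with equality at the origin, it suffices to take $\eta$ small.
\end{proof}

\subsection{Superposition}
Let $T_p$ denote the translation of tensors by $p\in\RR^2$.

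\begin{lemma}\label{lem:glue}
Let $g$ and $g'$ be the flows on $[0,\Omega]$ of two metrics in $\mc G$. For large $|p|$, set
\[
 \hat g^p\dfn g+T_p(g'-g_E)+T_{-p}(g'-g_E),
\]
and let $g^p$ be the flow of $\hat g^p(0)\in\mc G$. Then $g-g_E$ and all its derivatives tend to zero as $|y|\to\infty$, uniformly in $t$. Moreover, $g^p-\hat g^p\to0$ in $C^j(N\times[0,\Omega])$ for every $j$ as $|p|\to\infty$.
\end{lemma}

\begin{proof}
By Shi's estimates, the translates of $g$ by any divergent sequence subconverge smoothly on compact sets to a complete solution of bounded curvature with initial value $g_E$. By uniqueness the limit is $g_E$. This proves the first assertion, which applies equally to $g'$.

Let $K\geq1$ bound the curvatures of $g$ and $g'$, and let $[0,t_p]$ be the largest subinterval of $[0,\Omega]$ on which $|\Rm(g^p)|\leq2K$. On this interval, $(g^p)^{-1}$ and each coordinate derivative of $g^p$ are bounded independently of $p$. If $|p_i|\to\infty$, then arbitrary translates of $g^{p_i}$ subconverge to a complete solution of bounded curvature. Its initial value is a translate of $g(0)$, $g'(0)$, or $g_E$, so it is the corresponding translate of $g$, $g'$, or $g_E$. This proves the second assertion on $[0,t_p]$. In particular, $|\Rm(g^p)|<2K$ on $[0,t_p]$ for large $|p|$, which forces $t_p=\Omega$.
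\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:background}]
Choose $\Phi_j$ as in Lemma \ref{lem:cigar}, with $\Phi_j\leq m-1/(2j)$ on $[0,\Omega]$ and $\Phi_j\to m$ almost everywhere. Let $g_j'$ be the flow which that lemma supplies for $\Phi_j$ and $\epsilon=1/(4j)$. Starting from $g_0=g_E$ and $p_0=0$, we construct flows $g_j$ of metrics in $\mc G$ such that
\begin{equation}\label{eq:induct}
 [g_j](y)\leq\Lambda(|y|)-\sigma_j,\qquad u_j(y,t)\leq m(t)-\sigma_j
\end{equation}
for some $\sigma_j>0$.

Given $g_{j-1}$, apply Lemma \ref{lem:glue} to $g=g_{j-1}$ and $g'=g'_j$. For any tolerance, there is an $R$ such that the following holds for all large $|p|$. To within that tolerance, $g^p$ agrees with the corresponding translate of $g_j'$ on $\{|y\mp p|\leq R\}$, and with $g_{j-1}$ elsewhere. Since $[g_j']$ is bounded and $\Lambda(|p|-R)\to\infty$, the flow $g_j\dfn g^{p_j}$ satisfies \eqref{eq:induct} if $|p_j|>|p_{j-1}|$ is large enough.

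We may also arrange that $|u_j(p_j,t)-\Phi_j(t)|\leq1/j$, and that $g_j$ is within $2^{-j}$ of $g_{j-1}$ in $C^j$ on $\{|y|\leq|p_{j-1}|+j\}$. The $g_j$ then converge smoothly on compact sets, and the limit has the required properties.
\end{proof}

\section{Perturbations of the warped product}

Fix an unbounded $V$, and fix a nonincreasing $m:[0,\Omega]\to[1,2]$ with a jump at every rational point of $(0,\Omega)$. The function
\[
 \varphi(t)\dfn\int_0^te^{-2m(t')}\,dt'
\]
is convex, and is not differentiable at any of these points.

Let $M=N\times S^1$, with fourth coordinate $z$, and let $o$ be the point $y=0$, $\theta=z=0$. From now on, $\gb$ denotes the product of the solution in Proposition \ref{prop:background} with $dz^2$. The function $\Lambda$ is chosen below.

\subsection{The Ricci--DeTurck flow near $\gb$}
We solve
\[
 \partial_t\gt=-2\Rc(\gt)+\mc L_X\gt,\qquad X^k=\gt^{ij}\big(\widetilde\Gamma^k_{ij}-\overline\Gamma{}^k_{ij}\big),
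\]
with the evolving metric $\gb(t)$ as reference. For $h=\gt-\gb$, this is the system
\begin{equation}\label{eq:deturck}
 \partial_th=\Delta_Lh+Q(h).
\end{equation}
Here $\Delta_L$ is the Lichnerowicz Laplacian of $\gb$, and $Q$ is a rational function of $(h,\partial h,\partial^2h)$ which vanishes to second order at $0$ and is defined wherever $\gb+h$ is invertible. In particular, \eqref{eq:deturck} makes sense for small complex $h$.

Put $\jy=(1+|y|^2)^{1/2}$ and $P_y=\{|y'-y|\leq1\}\times T^2\times[0,\Omega]$. Fix $\alpha\in(0,1)$. Using Euclidean parabolic H\"older norms, define Banach spaces $\mc X$ and $\mc Y$ of complex symmetric $2$-tensors by
\[
 \|h\|_{\mc X}\dfn\sup_ye^{\jy}\|h\|_{C^{2+\alpha,1+\alpha/2}(P_y)},\qquad
 \|f\|_{\mc Y}\dfn\sup_ye^{3\jy/2}\|f\|_{C^{\alpha,\alpha/2}(P_y)}.
\]

With $\lambda=\Lambda(|y|+3)$, each of the following is bounded on $P_y$ in terms of $\lambda$ and $\Omega$ alone:
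\begin{itemize}
\item the constants comparing the norms of $\gb$ with the Euclidean norms;
\item $|\nabla\jy|^2$ and $|\Delta\jy|$;
\item the constant in the Schauder estimate for $\partial_t-\Delta_L$, interior in space and valid up to $t=0$;
\item the constant in the quadratic H\"older estimate for $Q(h)$, and the curvature of $\gb+h$ for real $h$, when $h$ has $C^{2+\alpha,1+\alpha/2}$-norm at most $c/\lambda$ for a small absolute constant $c$.
\end{itemize}
Let $\mc S(\lambda)\geq\lambda$ be a nondecreasing function which dominates all of these bounds. It does not depend on the choice of $\Lambda$. We now choose $\Lambda$ to be unbounded, but to grow so slowly that
\begin{equation}\label{eq:slow}
 \mc S\big(\Lambda(s+3)\big)\leq C\min\big\{\sqrt{1+s},\,V(\sqrt s)\big\}\quad\mbox{for all } s\geq0.
\end{equation}
It follows that $Q$ is a holomorphic map from a small ball in $\mc X$ to $\mc Y$, with $\|Q(h)\|_{\mc Y}\leq C\|h\|_{\mc X}^2$.

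\begin{lemma}\label{lem:linear}
Let $f\in\mc Y$, and let $h_0\in C^{2+\alpha}$ be supported in $\{|y|\leq1\}$. The problem $\partial_th=\Delta_Lh+f$, $h(0)=h_0$, has a unique solution in $\mc X$, and
\[
 \|h\|_{\mc X}\leq C\big(\|f\|_{\mc Y}+\|h_0\|_{C^{2+\alpha}}\big).
\]
\end{lemma}

\begin{proof}
We may assume that the data are real. Where $h\neq0$, a solution satisfies $\heat|h|\leq C\jy^{1/2}|h|+|f|$. Let $b=\exp(At-\beta(t)\jy)$, where $\beta$ decreases linearly from $7/5$ to $6/5$ on $[0,\Omega]$. By \eqref{eq:slow},
\[
 \heat b-C\jy^{1/2}b\geq\Big(A+\frac{\jy}{5\Omega}-C'\jy^{1/2}\Big)b\geq b
\]
if $A$ is large. Also $|f|\leq C\|f\|_{\mc Y}\,b$.

Solve the Dirichlet problems on $\{|y|<R\}$, with $f$ cut off near the boundary. By the maximum principle, their solutions are bounded by $C(\|f\|_{\mc Y}+\|h_0\|_{C^0})b$. The Schauder estimates and \eqref{eq:slow} let us pass to a limit as $R\to\infty$, and give the bound in $\mc X$.

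For uniqueness, use the same barrier with $\beta$ decreasing from $2/5$ to $1/5$. A solution in $\mc X$ with zero data has $|h|/b\to0$ at infinity, and hence vanishes.
\end{proof}

Fix a smooth radial function $\chi(y)$, supported in the unit disc, with $0\leq\chi\leq1$ and $\chi(0)=1$. For $\cc=(c_k)_{k\geq1}\in\ell^\infty$, consider the smooth initial value
\[
 h_0=\chi(y)\sum_{k\geq1}c_ke^{-k}\cos(k\theta)\,dz^2.
\]
By Lemma \ref{lem:linear} and the implicit function theorem, there are $\epsilon_0>0$ and a bounded holomorphic map $\cc\mapsto h_\cc\in\mc X$, defined on the complex ball $\|\cc\|<\epsilon_0$, such that $h_\cc$ is the unique small solution of \eqref{eq:deturck} with this initial value. Define
\[
 F(\cc)\dfn h_\cc(\partial_z,\partial_z)(o,\cdot)\in C([0,\Omega]).
\]

\begin{lemma}\label{lem:gauge}
If $\epsilon_0$ is small, then for each real $\cc$ with $\|\cc\|<\epsilon_0$ there is a smooth complete solution $g_\cc$ to \eqref{eq:rf} on $M\times[0,\Omega]$, with curvature growth at most $V$, such that
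\[
 g_\cc(\partial_z,\partial_z)(o,t)=1+F(\cc)(t).
\]
\end{lemma}

\begin{proof}
The solution $h_\cc$ is real by uniqueness, and smooth up to $t=0$ by local Schauder theory. By \eqref{eq:slow}, $\gt=\gb+h_\cc$ satisfies
\[
 \gt\geq c\jy^{-1/2}(g_E+dz^2),\qquad|\Rm(\gt)|\leq CV\big(\sqrt{|y|}\big).
\]
The first inequality shows that $\gt(t)$ is complete, and that the distance from $o$ is at least $\sqrt{|y|}$ when $|y|$ is large. So $\gt$ has curvature growth at most $V$.

The vector field $X$ is smooth and bounded in the Euclidean norm. Thus $-X$ generates diffeomorphisms $\phi_t$ with $\phi_0=\mathrm{Id}$, and $g_\cc\dfn\phi_t^*\gt$ solves \eqref{eq:rf}. Both $\gb$ and $h_0$ are invariant under $(y,\theta,z)\mapsto(-y,-\theta,-z)$ and under translations in $z$. By uniqueness, so are $h_\cc$ and $X$. The first symmetry gives $X(o,t)=0$, so that $\phi_t(o)=o$. The second gives $(\phi_t)_*\partial_z=\partial_z$. The assertions follow.
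\end{proof}

\subsection{The linearized solutions}
Since $dz$ is parallel, $\Delta_L(w\,dz^2)=(\Delta w)\,dz^2$ for any function $w$. So, for the $k$-th unit vector $\mathbf e_k\in\ell^\infty$,
\begin{equation}\label{eq:DF}
 DF(0)\mathbf e_k=e^{-k}W_k(0,\cdot),
\end{equation}
where $W_k(y,t)\geq0$ is the limit of the solutions to the Dirichlet problems on large discs for
\[
 \partial_tW=\Delta W-k^2e^{-2u}W,\qquad W(\cdot,0)=\chi.
\]
Here $\Delta$ is the Laplacian of $\gb$ acting on functions of $y$.

\begin{lemma}\label{lem:exponent}
For each $t\in(0,\Omega]$,
\[
 W_k(0,t)\leq e^{-k^2\varphi(t)},\qquad\lim_{k\to\infty}k^{-2}\log W_k(0,t)=-\varphi(t).
\]
\end{lemma}

\begin{proof}
The upper bound follows from $u\leq m$ and the maximum principle.

For the lower bound, fix $j$ and $0<\delta<t/2$. Let $D_2$ be a disc about $p_j$ so small that $e^{-2u(y,t')}\leq e^{-2u(p_j,t')}+\delta$ on $D_2\times[0,\Omega]$. Let $D_1$ be a disc containing $D_2$ and the closed unit disc. Define $Z\geq0$ by solving $\heat Z=0$, with zero boundary values, in three stages:
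\begin{itemize}
\item on $D_1\times[0,\delta]$, starting from $\chi$;
\item on $D_2\times[\delta,t-\delta]$, starting from the final value of the first stage, multiplied by a cutoff function supported in $D_2$;
\item on $D_1\times[t-\delta,t]$, starting from the final value of the second stage, extended by zero.
\end{itemize}
Then $Z(0,t)$ is positive and independent of $k$. Since $e^{-2u}\leq1$, comparison on each stage gives
\[
 W_k(0,t)\geq Z(0,t)\exp\Big(-k^2\Big(2\delta+\delta t+\int_0^te^{-2u(p_j,t')}\,dt'\Big)\Big).
\]
Take logarithms and divide by $k^2$. Then let $k\to\infty$, $\delta\to0$, and $j\to\infty$, in that order.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $t_*\in(0,\Omega)$ be rational. There is no disc about $t_*$ on which all of the functions $W_k(0,\cdot)$ have holomorphic extensions bounded by $Ce^k$, with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Suppose that $f_k$ are such extensions to $|\zeta|<\rho$, where $\zeta=t-t_*=\xi+i\eta$ and $\rho$ is small. Since $\varphi$ is convex with a corner at $t_*$, there are $b\in\RR$ and $\mu>0$ with
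\[
 \varphi(t_*+\xi)\geq\varphi(t_*)+b\xi+\mu|\xi|.
\]
The functions $v_k\dfn k^{-2}\log|f_k|+\varphi(t_*)+b\xi$ are subharmonic and uniformly bounded above. By Lemma \ref{lem:exponent}, $v_k\leq-\mu|\xi|$ on the real diameter, and $v_k(0)\to0$.

The function
\[
 H(\zeta)\dfn\frac{2\mu}{\pi}\Big(|\eta|\log|\zeta|-|\xi|\arctan\frac{|\xi|}{|\eta|}\Big)
\]
extends continuously to the real axis, where it equals $-\mu|\xi|$. It is harmonic off that axis, being a multiple of $\operatorname{Re}(w\log w)$ with $w=|\eta|-i\xi$. On each half-disc, $v_k-H$ is therefore at most a fixed multiple of the harmonic measure of the semicircle. This harmonic measure is $O(|\eta|)$ on $|\zeta|\leq\rho/2$. So, on the circle $|\zeta|=s\leq\rho/2$,
\[
 v_k\leq|\eta|\Big(\frac{2\mu}\pi\log s+C\Big),
\]
with $C$ independent of $k$ and $s$. Fix $s$ so that the last factor is at most $-1$. The mean value inequality gives $v_k(0)\leq-2s/\pi$ for all $k$, a contradiction.
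\end{proof}

\section{Proof of Theorem \ref{thm:optimal}}

It suffices to treat $n=4$, since we may take a product with a flat torus. By Lemma \ref{lem:gauge}, we need only find a real $\cc$ for which $F(\cc)$ is nowhere analytic.

For a compact interval $I\subset(0,\Omega)$, let $b_\nu(f)$, $\nu\geq0$, be the Chebyshev coefficients of $f\in C(I)$. They satisfy $|b_\nu(f)|\leq2\sup_I|f|$. By Bernstein's classical theorem, they decay exponentially if $f$ is analytic near $I$. Conversely, if $|b_\nu(f)|\leq Ae^{-\kappa\nu}$ for all $\nu$, then $f$ extends holomorphically to a complex neighborhood of $I$ depending only on $\kappa$ and $I$, where it is bounded by $C(\kappa)A$.

Let $\mc B$ be the real ball $\|\cc\|<\epsilon_0/2$ in $\ell^\infty$. For $I$ with distinct rational endpoints and $L\in\mathbb N$, put
\[
 \mc B_{I,L}\dfn\big\{\cc\in\mc B:\ |b_\nu(F(\cc))|\leq Le^{-\nu/L}\mbox{ for all }\nu\big\}.
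\]
These countably many sets are closed in $\mc B$. Their union contains every $\cc\in\mc B$ for which $F(\cc)$ is analytic at some point of $(0,\Omega)$. By Baire's theorem, it is enough to show that each has empty interior.

Suppose instead that $\mc B_{I,L}$ contains the ball of radius $2\delta$ about $\cc_0$, and let $\cc$ be real with $\|\cc-\cc_0\|\leq\delta$. The functions $\zeta\mapsto b_\nu(F(\zeta\cc))$ are holomorphic and uniformly bounded on $|\zeta|<2$. They are bounded by $Le^{-\nu/L}$ on the real segment $[1-\delta/\epsilon_0,1]$. By the two-constants theorem, they are bounded by $Ce^{-\kappa\nu}$ on $|\zeta|\leq1/2$, where $C$ and $\kappa>0$ are independent of $\nu$ and $\cc$. Differentiating at $\zeta=0$ gives
\[
 |b_\nu(DF(0)\cc)|\leq Ce^{-\kappa\nu}.
\]
We apply this to $\cc_0+\delta\mathbf e_k$ and to $\cc_0$, and subtract. By \eqref{eq:DF},
\[
 |b_\nu(W_k(0,\cdot))|\leq Ce^ke^{-\kappa\nu}\quad\mbox{for all $k$ and $\nu$}.
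\]
Hence the $W_k(0,\cdot)$ extend holomorphically to a fixed neighborhood of $I$, with bounds $Ce^k$. This contradicts Lemma \ref{lem:corner} at any rational interior point of $I$.

The last assertion of the theorem follows by combining this example with Theorem \ref{thm:growth}. \qed

\section{Optimality of the second Gevrey class}

We now prove Theorem \ref{thm:gevrey}. Again it suffices to treat the lowest dimension, $n=2$. In this section $\Delta$ is the Euclidean Laplacian on $\CC$, and the metric $U|dz|^2$ solves \eqref{eq:rf} exactly when
\[
 \partial_tU=\Delta\log U.
\]

We use the following theorem of Giesen and Topping \cite{GTExist}, \cite{TUnique}, as stated in \cite[Section 3]{TSurvey}. \emph{Let $U_0>0$ be smooth on a domain $\Sigma\subset\CC$, and of infinite area if $\Sigma=\CC$. There is a smooth solution $U$ on $\Sigma\times[0,\infty)$ with initial value $U_0$ which is complete for all $t>0$. Any other such solution, on any initial time interval, agrees with $U$. Any solution with initial value at most $U_0$ remains at most $U$.}

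In particular, if $H|dz|^2$ is the complete hyperbolic metric of a subdomain, then any solution with $U_0\leq C_0H$ there satisfies
\begin{equation}\label{eq:hyp}
 U\leq(C_0+2t)H.
\end{equation}

Let $\mc U=\{U_0\in C^\infty(\CC):U_0\geq1\}$, with the completely metrizable topology of smooth convergence on compact sets. The flow $U$ of any $U_0\in\mc U$ satisfies $U\geq1$, and so is complete. Together with \eqref{eq:hyp} on discs and local parabolic regularity, this bounds all derivatives of $U$ locally in terms of the initial data nearby. By uniqueness, $U$ therefore depends continuously on $U_0$ in the locally smooth topology.

For a compact interval $I\subset(0,\infty)$ with distinct rational endpoints, a rational $s\in(1,2)$, and $L\in\mathbb N$, the set of $U_0\in\mc U$ such that
\begin{equation}\label{eq:gev}
 |\partial_t^lU(0,t)|\leq L^{l+1}(l!)^s\quad\mbox{for all } l\geq0,\ t\in I,
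\end{equation}
is closed. By Baire's theorem, it suffices to show that it has empty interior.

Suppose that $U_0$ is an interior point. Then there is an $R$ such that \eqref{eq:gev} holds for the flow of every element of $\mc U$ which equals $U_0$ on $\{|z|\leq R\}$. Fix $p$ with $|p|=R+2$, and write $\xi=z-p$ and $\lambda=\log(1/|\xi|)$. Let $U^\infty$ be the solution on $\CC\setminus\{p\}$ with initial value $U_0$ which is complete for $t>0$.

\subsection{A cusp with a prescribed lifetime}
Fix $T>0$. For $0<\epsilon\leq1/4$, the cigar
\[
 \Sigma_\epsilon\dfn\frac{\epsilon}{|\xi|^2+e^{4(t-T)/\epsilon}}
\]
is a solution. Let $U^\epsilon$ be the flow of $U_0+\chi(\xi)\Sigma_\epsilon(\cdot,0)$, where $\chi$ is a cutoff supported in $|\xi|<1$ and equal to $1$ on $|\xi|\leq1/2$. This initial value dominates $\Sigma_\epsilon(\cdot,0)$, so $U^\epsilon\geq\Sigma_\epsilon$.

As $\epsilon\to0$, the initial values converge to $U_0$ smoothly away from $p$, and to $U_0+4\pi T\delta_p$ as measures. A subsequence of the $U^\epsilon$ thus converges on $(\CC\setminus\{p\})\times[0,\infty)$ to a solution $U^T$ with initial value $U_0$. It satisfies \eqref{eq:gev} and $1\leq U^T\leq U^\infty$.

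\begin{lemma}\label{lem:cusp}
For $0\leq t\leq T$ we have $U^T=U^\infty$. Moreover, for any $T_1>T$, there is a constant $C$ such that, on $0<|\xi|\leq1$ and for $t\leq T_1$,
\begin{equation}\label{eq:potentials}
 \int_0^t\log U^T\,dt'\leq2T\lambda+C,\qquad\int_0^t\log U^\infty\,dt'\geq2t\lambda-C\log(2+\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $T'<T$ and $r_\epsilon=e^{-2(T-T')/\epsilon}$. On $r_\epsilon\leq|\xi|\leq1$, for $t\leq T'$, we compare $U^\epsilon$ with the expanding cusp
\[
 \mc C_T\dfn\frac{2t}{|\xi|^2(\sqrt{2T}+\lambda)^2},
\]
which is a solution and vanishes at $t=0$. On the outer circle, $\mc C_T\leq1\leq U^\epsilon$. On the inner circle, $U^\epsilon\geq\epsilon/(2r_\epsilon^2)$, while $\mc C_T=O(\epsilon^2/r_\epsilon^2)$. So $U^\epsilon\geq\mc C_T$ on the annulus for small $\epsilon$.

In the limit, $U^T\geq\mc C_T$ on $0<|\xi|\leq1$ for $t\leq T$. Thus $U^T$ is complete for $0<t\leq T$, and equals $U^\infty$ there by uniqueness. The same argument with $T_1$ in place of $T$ gives $U^\infty\geq\mc C_{T_1}$ for $t\leq T_1$, and hence the second inequality in \eqref{eq:potentials}.

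For the first inequality, let $\Psi=\int_0^t\log U^\epsilon\,dt'$. Then $-\Delta\Psi\leq U^\epsilon(\cdot,0)$, and $\Psi\leq C$ on $|\xi|=1$ by \eqref{eq:hyp}. So $\Psi-C$ is at most the Green's potential of $U^\epsilon(\cdot,0)$ in the unit disc about $p$. As $\epsilon\to0$, this potential converges to $2T\lambda$ plus a bounded function.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gevrey}}
Let $T$ be an interior point of $I$, and let $T_1=\max I$. Since $U^\infty=U^{T_1}$ on $I$, both $U^\infty$ and $U^T$ satisfy \eqref{eq:gev}. Define
\[
 P\dfn\int_0^t\log\frac{U^\infty}{U^T}\,dt'\geq0.
\]
The function $(U^\infty-U^T)(0,\cdot)$ vanishes for $t\leq T$. By Taylor's theorem, its value at $T+\tau\in I$ is at most $2L^{l+1}(l!)^{s-1}\tau^l$ for every $l$. Optimizing in $l$, and using $\log(U^\infty/U^T)\leq U^\infty-U^T$, we obtain
\begin{equation}\label{eq:upper}
 P(0,T+\tau)\leq C\exp\big(-c\tau^{-1/(s-1)}\big).
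\end{equation}

We now bound $P$ from below. Let $H|dz|^2$ be the hyperbolic metric of the punctured disc $D=\{0<|\xi|<R+3\}$, which contains $z=0$. By \eqref{eq:hyp}, $U^\infty\leq C_1H$ on $D\times[0,T_1]$. Since $\Delta P=U^\infty-U^T\geq0$, we have
\[
 \partial_tP=\log\frac{U^\infty}{U^T}\geq\frac{\Delta P}{U^\infty}\geq\frac{\Delta P}{C_1H}.
\]
Thus $P$ is a nonnegative supersolution of the heat equation for the fixed metric $C_1H|dz|^2$ on $D$.

By \eqref{eq:potentials}, for small $\tau$, we have $P(\cdot,T+\tau)\geq1$ on the annulus $\tau^{-2}\leq\lambda\leq2\tau^{-2}$. This annulus has hyperbolic area at least $c\tau^2$, and lies within distance $C\log(1/\tau)$ of $z=0$. The heat kernel of $D$ dominates that of its universal cover. So, at time $\tau\leq1$ and distance $d$, it is at least $c\exp(-C(1+d^2)/\tau)$ \cite{DM}. It follows that
\[
 P(0,T+2\tau)\geq\exp\big(-C\tau^{-1}\log^2\tau\big)
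\]
for all small $\tau$. Since $1/(s-1)>1$, this contradicts \eqref{eq:upper}. \qed

\begin{remark}\label{rem:limit}
The elements of $\mc U$ which equal $1$ outside a compact set are dense. Their flows have bounded curvature on compact time intervals, by Lemma \ref{lem:exist} with $u=0$ and uniqueness. By continuous dependence, the solution just constructed is a locally smooth limit of these flows.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bando} S. Bando, \emph{Real analyticity of solutions of Hamilton's equation}, Math. Z. 195 (1987).

\bibitem{BDM} R. Buzano and G. Di Matteo, \emph{A local singularity analysis for the Ricci flow and its applications to Ricci flows with bounded scalar curvature, Part II}, arXiv:2606.12379.

\bibitem{ChenZhu} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).

\bibitem{DM} E. B. Davies and N. Mandouvalos, \emph{Heat kernel bounds on hyperbolic space and Kleinian groups}, Proc. London Math. Soc. 57 (1988).

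\bibitem{DongZhang} H. Dong and Q. S. Zhang, \emph{Time analyticity for the heat equation and Navier--Stokes equations}, J. Funct. Anal. 279 (2020).

\bibitem{GTExist} G. Giesen and P. M. Topping, \emph{Existence of Ricci flows of incomplete surfaces}, Comm. Partial Differential Equations 36 (2011).

\bibitem{GTUnbounded} G. Giesen and P. M. Topping, \emph{Ricci flows with unbounded curvature}, Math. Z. 273 (2013).

\bibitem{Hochard} R. Hochard, \emph{Short-time existence of the Ricci flow on complete, non-collapsed 3-manifolds with Ricci curvature bounded from below}, arXiv:1603.08726.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer.

\bibitem{KleinerLott} B. Kleiner and J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008).

\bibitem{KBack} B. Kotschwar, \emph{Backwards uniqueness for the Ricci flow}, arXiv:0906.4920.

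\bibitem{KLocal} B. Kotschwar, \emph{A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow}, arXiv:1111.0355.

\bibitem{KEnergy} B. Kotschwar, \emph{An energy approach to the problem of uniqueness for the Ricci flow}, Comm. Anal. Geom. 22 (2014); arXiv:1206.3225.

\bibitem{KTime} B. Kotschwar, \emph{Time-analyticity of solutions to the Ricci flow}, Amer. J. Math. 137 (2015); arXiv:1210.3083.

\bibitem{Lee} M.-C. Lee, \emph{Uniqueness of Ricci flow with scaling invariant estimates}, arXiv:2503.20292.

\bibitem{LottSesum} J. Lott and N. Sesum, \emph{Ricci flow on three-dimensional manifolds with symmetry}, arXiv:1102.4384.

\bibitem{Shao} Y. Shao, \emph{A family of parameter-dependent diffeomorphisms acting on function spaces over a Riemannian manifold and applications to geometric flows}, NoDEA 22 (2015).

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).

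\bibitem{TCompact} P. M. Topping, \emph{Remarks on Hamilton's compactness theorem for Ricci flow}, arXiv:1110.3714.

\bibitem{TSurvey} P. M. Topping, \emph{Ricci flows with unbounded curvature}, Proceedings of the ICM, Seoul 2014; arXiv:1408.6866.

\bibitem{TUnique} P. M. Topping, \emph{Uniqueness of instantaneously complete Ricci flows}, Geom. Topol. 19 (2015).

\end{thebibliography}

\end{document}
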